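\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{cited}{Theorem}
\renewcommand{\thecited}{\Alph{cited}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\dv}{\mathrm{d}}
\newcommand{\Gs}{\Gamma^{\sharp}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Maximal Veech groups and alternating groups]{Maximal Veech groups and alternating actions on orbits of origamis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the permutation group which $\SL(\ZZ)$ induces on an orbit of origamis. Apart from the element $-I$ and a character of order two, we find no constraint: the action is that of a full alternating or symmetric group, and the Veech group is a maximal subgroup. We prove this for all origamis with sufficiently many squares in $\HH_2(2)$. In each genus $g\ge3$ we prove it for all origamis of one of the two parity types in $\HH_g^{\rm odd}(2g-2)$, outside finitely many proper affine invariant submanifolds. These Veech groups are therefore invisible, beyond level two, in every finite quotient of $\SL(\ZZ)$ without one specific alternating composition factor.
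\end{abstract}
\maketitle

\section{Introduction}

The Veech group $\Gamma(O)$ of an origami $O$ is its stabiliser under an action of $\SL(\ZZ)$ with finite orbits. Once the stratum is fixed, these groups tend not to be congruence groups. Hubert and Leli\`evre \cite{HL2} proved that in $\HH_2(2)$ congruence groups occur only for three squares. Weitze-Schmith\"usen \cite{W} measured the failure by the \emph{level index}, the largest index of the image of $\Gamma(O)$ in a group $\SL(\ZZ/l\ZZ)$. She showed that it is $1$ or $3$ throughout $\HH_2(2)$, and she found infinite families of level index $1$, the \emph{totally non-congruence} case, in each stratum $\HH_g(2g-2)$. With Schlage-Puchta she found such families in all strata \cite{SW}.

These results test the Veech group against congruence quotients. Behind them lies a more basic question. Does \emph{any} finite quotient of $\SL(\ZZ)$ see the Veech group, other than the action on the orbit itself? What is the permutation group induced on the orbit? This is the Galois group of the Teichm\"uller curve over the $j$-line. Jeffreys and Matheus \cite[Section 3]{JM} describe block systems of the action which come from invariants modulo $2$. To our knowledge it was not known whether there are others, even in $\HH_2(2)$.

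There are two evident constraints. Let $O$ have $n$ squares and be given by permutations $(\sigma_a,\sigma_b)$. We always assume that $O$ is \emph{reduced}, that is, its saddle connections span $\ZZ^2$. First, $-I$ is central, so we pass to the set $\Omega$ of pairs $\{Y,-Y\}$ with $Y$ in the orbit of $O$. Second, the signs of $\sigma_a$ and $\sigma_b$ define a character $\varepsilon\colon\ZZ^2\to\{\pm1\}$. Its stabiliser $\Gs(O)$ contains $\pm\Gamma(O)$. It equals $\SL(\ZZ)$ if the monodromy group $\langle\sigma_a,\sigma_b\rangle$ lies in $\Alt(n)$. Otherwise it has index $3$ and level $2$. Accordingly $\varepsilon$ divides $\Omega$ into one or three \emph{parts}, each of size $N=[\Gs(O):\pm\Gamma(O)]$.

\begin{definition}
We call $O$ \emph{maximal} if every subgroup of $\SL(\ZZ)$ that strictly contains $\pm\Gamma(O)$ contains $\Gs(O)$. We call $O$ \emph{extremal} if it is maximal, $N\ge7$, and the group induced by $\SL(\ZZ)$ on $\Omega$ contains the direct product of the alternating groups of the parts.
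\end{definition}

Our first result is a criterion in terms of a single cusp. A \emph{prime necklace} is a cyclic chain of one thin cylinder and $g-1$ slit tori of large prime areas (Definition~\ref{def-prime}).

\begin{theorem}[Proof in Section~\ref{sec-alt}]\label{thm1}
Let $g\ge3$ and let $n$ be sufficiently large. Prime necklaces of genus $g$ with $n$ squares exist, they lie in one $\SL(\ZZ)$-orbit, and the origamis in this orbit are extremal.
\end{theorem}

In genus two we obtain the answer for all large orbits.

\begin{theorem}[Proof in Section~\ref{sec-two}]\label{thm2}
Every reduced origami in $\HH_2(2)$ with sufficiently many squares is extremal.
\end{theorem}

In higher genus we show that the criterion applies outside an exceptional set of positive codimension.

\begin{theorem}[Proof in Section~\ref{sec-one}]\label{thm3}
For each $g\ge3$ there is a finite union $Z_g$ of proper affine invariant submanifolds of $\HH_g^{\rm odd}(2g-2)$ with the following property. A reduced origami in $\HH_g^{\rm odd}(2g-2)\setminus Z_g$ with $n$ squares is extremal if
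\begin{itemize}
\item[i)] $n$ is odd and its monodromy group is contained in $\Alt(n)$, or
\item[ii)] $n$ is even and its monodromy group is not contained in $\Alt(n)$.
\end{itemize}
\end{theorem}

In all three theorems $N>n/2$. The action of $\Gs(O)$ on a part is $(N-2)$-transitive, and the only curve that can lie strictly between the Teichm\"uller curve and the $j$-line is $X_0(2)$. The statement about congruence quotients becomes a special case of the following one.

\begin{cor}\label{cor-quot}
Let $O$ be extremal and let $\rho$ be a homomorphism from $\SL(\ZZ)$ onto a finite group with no composition factor $\Alt(N)$. Then $\rho(\Gamma(O))=\rho(\Gs(O))$. In particular the level index is $[\SL(\ZZ):\Gs(O)]\in\{1,3\}$.
\end{cor}

\emph{Remark.} For $g\ge3$ we treat one of the two parity types for each $n$. The other type and the other components of strata are not covered. We do not compute $Z_g$ or the lower bounds on $n$. Maximality is proved without the classification of finite simple groups; the step to alternating groups uses it through \cite{LS}.

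Playing coprime cusp widths against each other is the method of \cite{HL2,W,SW}. Necklaces are among the configurations of homologous saddle connections of Eskin, Masur and Zorich \cite{EMZ}. Changing a splitting by a Dehn twist is familiar in genus two \cite{CM,McM}. Gilman \cite{Gi} and Meiri and Puder \cite{MP} obtained alternating groups for other actions of automorphism groups of free groups, also by combining primitivity with special elements. The main new ingredient here is a reconstruction argument: the cusp widths of a suitable necklace in various directions determine it up to sign.

\section{Preliminaries}\label{sec-prelim}

We fix $g\ge2$ and put $r=g-1$. Throughout, $n$ is large in terms of $g$. We write $x\wedge y$ for the determinant of $x,y\in\RR^2$ and $\dv(\cdot)$ for the number of divisors.

\subsection{Leaves and cusps}
The matrices $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $T'=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ act on origamis by
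\[T(\sigma_a,\sigma_b)=(\sigma_a,\sigma_b\sigma_a^{-1}),\qquad T'(\sigma_a,\sigma_b)=(\sigma_b^{-1}\sigma_a,\sigma_b).\]
The \emph{horizontal leaves} of $O$ are the cycles of $\sigma_a$. For a primitive $f\in\ZZ^2$ choose $A\in\SL(\ZZ)$ with $Af=(1,0)$. The \emph{leaves in direction $f$} are the horizontal leaves of $AO$, and we put $T_f=A^{-1}TA$.

\begin{lemma}\label{lem-cusp}
Let $O\in\HH_g(2g-2)$ be an origami with $n$ squares.
\begin{itemize}
\item[i)] If $k$ is a multiple of the lengths of all leaves in direction $f$, then $T_f^k\in\Gamma(O)$.
\item[ii)] If $T_f^k\in\Gamma(O)$ and some leaf in direction $f$ has length $L>n/2$, then $L$ divides $(2g-1)k$.
\item[iii)] Consider the graph whose vertices are the tops and bottoms of the maximal horizontal cylinders and whose edges are the horizontal saddle connections. There are at most $g$ such cylinders, and if there are $g$, the graph is a tree.
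\end{itemize}
\end{lemma}

\begin{proof}
i) is clear. In ii) the affine map permutes the $2g-1$ outgoing separatrices in direction $f$ cyclically. Its $(2g-1)$-st power fixes them, so it is a power of a Dehn twist on each cylinder. The given leaf forms a cylinder of height $1$. In iii) the graph has $2g-1$ edges, and one sees that it is connected by turning around the zero.
\end{proof}

\subsection{Necklaces}
A \emph{frame} is a tuple $\Phi=(v,u;x_1,y_1;\dots;x_r,y_r)$ of vectors in $\RR^2$ such that
\[a_0=v\wedge u>0,\qquad a_i=x_i\wedge y_i>0\quad(1\le i\le r),\]
and the segment $[0,v]$ embeds in each torus $\RR^2/\Lambda_i$, where $\Lambda_i=\ZZ x_i+\ZZ y_i$. Think of $v$ as pointing to the right, and slit each torus along this segment. Let $C_0$ be the cylinder with circumference $v$ and cross vector $u$. Glue the top of $C_0$ to the upper lip of the first slit, the lower lip of each slit to the upper lip of the next, and the last lower lip to the bottom of $C_0$. The result is a \emph{necklace}. It lies in $\HH_g(2g-2)$ and has area $a_0+\dots+a_r$.

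The vectors of $\Phi$ are the periods of a symplectic basis of homology, which we denote by the same letters. So frames are local coordinates on the stratum. A \emph{change of basis} replaces $u$ by a vector in $u+\ZZ v$ and $(x_i,y_i)$ by another positive basis of $\Lambda_i$. It does not affect the surface. Neither does the following \emph{move}.

\begin{lemma}\label{lem-move}
Suppose that $0<v\wedge y_i<a_i$ for $1\le i\le r$. Put $\beta=u+y_1+\dots+y_r$. Let $k\in\ZZ$ be such that $(v+k\beta)\wedge u$ and all $(v+k\beta)\wedge y_i$ are positive. Then
\[\Phi_k=(v+k\beta,u;\,x_1+k\beta,y_1;\dots;x_r+k\beta,y_r)\]
is a frame of the same surface. Its areas are $a_0+k\,\beta\wedge u$ and $a_i+k\,\beta\wedge y_i$.
\end{lemma}

\begin{proof}
The $i$-th slit torus consists of a parallelogram spanned by $v$ and $y_i$, whose bottom and top are the two lips, and a cylinder with circumference $y_i$ and cross vector $x_i-v$. Cut $C_0$ along $u$. The $r+1$ parallelograms form an annulus. Its universal cover is the region between the periodic broken line with edges $u,y_1,\dots,y_r$ and the translate of this line by $v$. The line is invariant under translation by $\beta$, so the region does not change when $v$ is replaced by $v+k\beta$. By positivity it is again tiled by parallelograms. The attached cylinders are unchanged, since $(x_i+k\beta)-(v+k\beta)=x_i-v$.
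\end{proof}

Let $\fq$ be the quadratic form on homology modulo $2$ given by the spin structure \cite{KZ}. It takes the value $1$ on simple closed curves of winding number zero, hence on $v$, $x_i$ and $y_i$. Bases as in Lemma~\ref{lem-move} always exist, and the core $\beta$ of the annulus is transverse to the direction of $v$. So $\fq(\beta)=1$ and $\fq(u)=1+r$, and the Arf invariant is $1$.

For a dense set of frames, the direction of $v$ consists of $r+1$ cylinders of distinct circumferences. An involution with derivative $-I$ would fix each of them and reverse their cyclic order, which is impossible for $r\ge2$. By \cite{KZ}, necklaces of genus $g\ge3$ therefore lie in $\HH_g^{\rm odd}(2g-2)$.

\subsection{Primes and a sieve}
Put $\theta=0.601$. We use the following case of the Bombieri--Vinogradov theorem in short intervals, which holds for any exponent above $3/5$.

\begin{cited}[Perelli, Pintz, Salerno \cite{PPS}]\label{thmPPS}
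For every $A>0$,
\[\sum_{q\le x^{1/10}}\ \max_{(a,q)=1}\Big|\psi(x;q,a)-\psi(x-x^\theta;q,a)-\frac{x^\theta}{\varphi(q)}\Big|\ll_A \frac{x^\theta}{(\log x)^A}.\]
\end{cited}

\begin{lemma}\label{lem-primes}
For $\sqrt n\le x\le n$ the interval $(x-x^\theta,x]$ contains at least $\sqrt x$ primes of each of the following kinds:
\begin{itemize}
\item[i)] primes in a given reduced class modulo $r(r+1)$;
\item[ii)] primes in a given odd class modulo $4$ which are not congruent to $b$ modulo any odd prime factor of $n$, for given $b\in\{1,2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
i) is immediate. For ii), count with von Mangoldt weights and use inclusion--exclusion over the odd squarefree divisors $e$ of $n$. Apply Theorem~\ref{thmPPS} when $4e\le x^{1/10}$. The other divisors contribute $O(\dv(n)x^{\theta-1/10}\log x)$. The main term is $\frac12x^\theta\prod_{2<p\mid n}\frac{p-2}{p-1}\gg x^\theta/\log x$.
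\end{proof}

\begin{lemma}\label{lem-sieve}
Fix $\kappa,C,c>0$ and let $1\le E\le n^C$. For each prime $p\mid E$ forbid at most $\kappa$ residue classes, but not all. Among any $n^c$ consecutive terms of a progression with difference prime to $E$, at least $n^{c/2}$ avoid the forbidden classes.
\end{lemma}

\begin{proof}
If $E$ has $\omega$ prime factors, inclusion--exclusion gives at least $n^c(\kappa+1)^{-\omega}-(\kappa+1)^\omega$ terms, and $(\kappa+1)^\omega=n^{o(1)}$.
\end{proof}

\section{The overgroups of the Veech group of a necklace}\label{sec-over}

\subsection{Prime necklaces}
A \emph{standard necklace} is an origami with a frame of the form
\[v=(1,0),\quad u=(0,H),\quad x_i=(a_i,0),\quad y_i=(t_i,1),\]
where $H\ge1$, $a_i\ge2$ and $t_i\in\ZZ/a_i\ZZ$. It has $n=H+a_1+\dots+a_r$ squares. With $H$ and the $a_i$ understood, we denote it by $X(t)$. Then $TX(t)=X(t+(1,\dots,1))$. If the $a_i$ are pairwise coprime, all $X(t)$ lie in one orbit, denoted by $[H;a_1,\dots,a_r]$. The origami $-X(t)$ has the same tori in the opposite order.

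\begin{definition}\label{def-prime}
A \emph{prime necklace} is a standard necklace in which the $a_i$ are distinct primes $\ell_i\ge n^{0.602}$ and $H\le\min\ell_i/50$.
\end{definition}

In a prime necklace, a vertical leaf entering the $i$-th torus visits all its squares if $t_i\ne0$, and only one if $t_i=0$. Hence
\begin{equation}\label{eq-vert}
X(t)\text{ has a vertical leaf of length } n-\sum_{t_i=0}(\ell_i-1),
\end{equation}
and all other vertical leaves have length $1$. The signs of $(\sigma_a,\sigma_b)$ are $(1,(-1)^{n-1})$.

\begin{lemma}\label{lem-exchange}
Let $a_1,\dots,a_r$ be odd and pairwise coprime. Let $a_i'$ be a prime dividing no $a_j$ with $j\ne i$, and put $H'=H+a_i-a_i'$ and $A=\min(a_1,\dots,a_r,a_i')$. Suppose that $A\ge\sqrt n$, that $1\le H,H'\le A/10$, and that $H'\equiv H$ modulo $\mu$ for some $\mu\in\{r,r+1\}$. Then replacing $(H,a_i)$ by $(H',a_i')$ does not change the orbit.
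\end{lemma}

\begin{proof}
Put $\lambda=\mu-r+1\in\{1,2\}$. By Lemma~\ref{lem-sieve} there is $F\in[A/5,A/3]$ prime to $HH'a_1\cdots a_r$ with $\lambda F-H$ prime to $a_i$. Choose integer vectors $f=(*,F)$ and $u=(*,H)$ with $f\wedge u=1$. Put $y_j=f$ for $j\ne i$ and $y_i=\lambda f-u$. Each $y_j$ is primitive and its second coordinate is prime to $a_j$. So we can choose $t$ such that $y_j$ is a basis vector of $\Lambda_j$ for all $j$.

Now $\beta=\mu f$. Apply Lemma~\ref{lem-move} with $k=(H'-H)/\mu$. The new vector $v'=v+k\beta$ satisfies
\[v'\wedge u=H',\qquad v'\wedge f=F,\qquad 0<v'\wedge y_i=\lambda F-H'<a_i'.\]
The new areas are $H'$, $a_i'$ and the old $a_j$. Since $\gcd(F,H')=1$, the vector $v'$ is primitive. For each $j$ the number $v'\wedge y_j$ is prime to the index of the new $j$-th lattice, so this lattice and $v'$ span $\ZZ^2$. A matrix taking $v'$ to $(1,0)$ thus gives a standard necklace.
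\end{proof}

\begin{lemma}\label{lem-connect}
All prime necklaces with $n$ squares lie in one orbit.
\end{lemma}

\begin{proof}
Put $h=n^\theta$. We may replace one prime $\ell_i$ by any new prime $\ell_i'$, provided that both necklaces are prime necklaces. Indeed, by Lemma~\ref{lem-primes} there is a new prime at most $h+1$ below $\min(\ell_i,\ell_i')$ which is congruent to $\ell_i$ modulo $r$ and to $\ell_i'$ modulo $r+1$. We pass through it, using Lemma~\ref{lem-exchange} twice.

Take two prime necklaces. Enlarging $\ell_1$, we may assume that $H\le2h$ for both. Comparing both with a third, we may assume that they have no prime in common. Now move the primes of the first towards those of the second, one at a time. Each step either reaches its target, if this is within $2h$, or advances by between $h$ and $2h$ to a prime not used otherwise. When both directions are available, decrease a prime if $H\le5h$ and increase one if $H>5h$. When only one direction is available, $H$ moves monotonically to its final value. So $H$ stays in $[1,10h]$ and all steps are allowed.
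\end{proof}

We call a prime necklace \emph{rigid} if, with $R=n-\ell_1$,
\begin{itemize}
\item[(R1)] $\gcd(\ell_i-1,n)$ divides $2$ for all $i$;
\item[(R2)] $\ell_i>H+\ell_{i+1}+\dots+\ell_r$ for all $i$;
\item[(R3)] all $\ell_i\ge n^{0.61}$, $R\le n^{0.615}$, and $H\le n^{0.37}$ if $r\ge2$.
\end{itemize}
Rigid necklaces exist. Use Lemma~\ref{lem-primes} ii) with $b=1$ and the class $3$ modulo $4$, which gives (R1). Put $\lambda_j=2\cdot3^{r-j}n^{0.61}$ for $2\le j\le r$. Choose $\ell_1$ just below $n-\sum\lambda_j$, then $\ell_j$ just below $\lambda_j$ for $1<j<r$, and finally $\ell_r$ just below $n-\ell_1-\dots-\ell_{r-1}$. For $r\geq2$ this gives $H=O(n^{0.61\theta})$, and $0.61\theta<0.37$.

\begin{lemma}\label{lem-twins}
Let $H\ge1$ and primes $\ell_i$ with $H+\sum\ell_i=n$ satisfy {\rm(R2)}, and put $W=\ell_1\cdots\ell_r$. Suppose that an origami $Y\in\HH_g(2g-2)$ with $n$ squares has, for each $i$, a horizontal leaf of length divisible by $\ell_i$. Then $Y$ has exactly $g$ horizontal cylinders: cylinders $C_i$ of circumference $\ell_i$ and height $1$ for $1\le i\le r$, and a cylinder $C_0$ of area $H$. There are $O(H\dv(H)W)$ such origamis.
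\end{lemma}

\begin{proof}
A cylinder with circumference divisible by $\ell_1$ has area at most $n<2\ell_1$, so it has circumference $\ell_1$ and height $1$. Its complement has area less than $2\ell_2$, and we continue in the same way. The area $H$ remains, and by Lemma~\ref{lem-cusp} iii) it is filled by one cylinder. There are boundedly many cylinder diagrams. As the graph is a tree, the circumferences determine the lengths of all saddle connections. It remains to choose the circumference $w\mid H$ of $C_0$ and one of $wW$ systems of twists.
\end{proof}

\subsection{Blocks}
Let $X\in\HH_g(2g-2)$ be a reduced origami and $\Delta\supseteq\pm\Gamma(X)$ a subgroup of $\SL(\ZZ)$. The sets $A\Delta X$ divide the orbit into \emph{blocks} of size $m=[\Delta:\Gamma(X)]$. Write $Y\sim Y'$ if $Y$ and $Y'$ lie in the same block. Let $\Delta_Y$ be the stabiliser of the block of $Y$, and let $\nu_f(Y)$ be the least $\nu>0$ with $T_f^\nu\in\Delta_Y$. Lemma~\ref{lem-cusp} gives two rules for $Y'\sim Y$.
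\begin{itemize}
\item[(B1)] $\nu_f(Y)$ divides the least common multiple of the lengths of the leaves of $Y'$ in direction $f$.
\item[(B2)] If $Y'$ has a leaf of length $L>n/2$ in direction $f$, then $L$ divides $(2g-1)j\,\nu_f(Y)$ for some $1\le j\le m$.
\end{itemize}
To prove that $X$ is maximal, we must show for each $\Delta$ that either $\Delta_Y\supseteq\Gs(Y)$ for some $Y$, or some block is $\{Y,-Y\}$.

\begin{lemma}\label{lem-collapse}
Let $X=X(0)$ be a rigid necklace. If some $\ell_i$ does not divide $\nu_{(1,0)}(X)$, then $\Delta\supseteq\Gs(X)$.
\end{lemma}

\begin{proof}
In this case $T^{W/\ell_i}$ preserves the block of every $X(t)$. So $X(t)\sim X(t')$ whenever $t$ and $t'$ differ only in the $i$-th entry. Suppose that no entry of $t$ is zero. By \eqref{eq-vert} and (B1), $\nu_{(0,1)}(X(t))$ divides $e=\gcd(n,\ell_i-1)$. By (R1), $e=1$ for odd $n$ and $e=2$ for even $n$.

Apply this to $Y=X(1,\dots,1)$ and to $TY$. Then $\Delta_Y$ contains $T_f^e$ for the two vectors $f=(0,1),(-1,1)$, which form a basis of $\ZZ^2$. If $e=1$, it follows that $\Delta_Y=\SL(\ZZ)$. If $e=2$, then $\Delta_Y\supseteq\Gamma(2)$. It also contains $T^W$ with $W$ odd, hence $\langle\Gamma(2),T\rangle=\Gs(Y)$.
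\end{proof}

\begin{proposition}\label{prop-max}
A rigid necklace of genus $g\ge3$ is maximal.
\end{proposition}

\begin{proof}
Let $X=X(0)$. By Lemma~\ref{lem-collapse} we may assume that $W$ divides $\nu_{(1,0)}(X)$. We fix $Y\sim X$ and show that $Y=\pm X$.

\medskip\noindent\textbf{First step: long leaves agree.}
By (B1), all members of the $W$ distinct blocks of $T^jX$, $0\le j<W$, satisfy the hypothesis of Lemma~\ref{lem-twins}. Hence $m\le n^{0.375}$, and $mR\le n^{0.99}$. We obtain the following comparison.

\smallskip
$(*)$ \emph{Suppose that two origamis in one block have leaves of lengths $L,L'\ge n-2R$ in the same direction, and that all leaves of the first in this direction have length dividing $cL$ for some $c\le g$. Then $L=L'$.}
\smallskip

\noindent Indeed, (B1) and (B2) give $L'\le(2g-1)gm\gcd(L,L')$. If $L\ne L'$, the gcd is at most $2R$, which is too small.

\medskip\noindent\textbf{Second step: the small tori.}
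Let $C_0,\dots,C_r$ be the horizontal cylinders of $Y$. Their circumferences are pairwise coprime, so the powers of $T$ twist them independently. At most $R$ of the top edges of $C_1$ lead out of $C_1$. A tree has no double edges, so the others form a single saddle connection, of length at least $n-2R$. On the squares below it, $\sigma_b$ is a translation of the row $\ZZ/\ell_1\ZZ$.

For two residues $j$ modulo $\ell_1$, the corresponding translation in $T^jY$ is by $\pm1$. Fix one such residue $j_1\ne0$. Given $t_2,\dots,t_r$, choose $j$ with $j\equiv j_1$ modulo $\ell_1$, with $j\equiv t_i$ modulo $\ell_i$ for $i\geq2$, and divisible by the circumference of $C_0$. Then $T^jY$ has a vertical leaf of length at least $n-2R$. By \eqref{eq-vert} and $(*)$, this length is
\[n-\sum_{i\ge2,\ t_i=0}(\ell_i-1).\]

Fix $i\ge2$, set $t_l=1$ for the other $l\geq2$, and let $t_i$ vary. Let $\pi$ be the first return map of $\sigma_b$ to the row $C_i=\ZZ/\ell_i\ZZ$ for $t_i=0$. For general $t_i$ the return map is $x\mapsto\pi(x-t_i)$. If $t_i\ne0$, there is only one vertical leaf, so this map has no fixed point. Therefore $\pi$ is the identity.

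For $t_i=0$ the $\ell_i$ squares of $C_i$ thus lie on distinct vertical leaves, while one leaf covers all but $\ell_i-1$ squares of the origami. So $\ell_i-1$ squares of $C_i$ are fixed by $\sigma_b$. This means that, in $Y$, the cylinder $C_i$ is a torus with twist $0$ and a slit of length $1$.

\medskip\noindent\textbf{Third step: $Y$ is a necklace.}
In the tree of $Y$ the top and bottom of $C_i$, for $i\ge2$, have valence two. Suppress these vertices. What remains is a tree on the tops and bottoms of $C_0$ and $C_1$, and one of its edges is the long saddle connection of $C_1$. The total length leading from $C_0$ to $C_1$ equals that leading from $C_1$ to $C_0$. So the other two edges join the top of each cylinder to the bottom of the other, and their length is the circumference of $C_0$. Since $r\ge2$, one of them carries a suppressed torus and has length $1$. Hence $Y$ is a standard necklace with tori of areas $\ell_1,\dots,\ell_r$ in some order, and all twists are zero except possibly the twist $c$ of the torus of area $\ell_1$.

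Suppose that $c\ne0$. Choose $j\equiv-c$ modulo $\ell_1$ and $j\equiv1$ modulo the other $\ell_i$. Then $T^jX$ has one vertical leaf, of length $n$, while those of $T^jY$ have lengths $n-\ell_1+1$ and $1$. By (B1) and (R1), $\nu_{(0,1)}(T^jX)\le2$. Now (B2) gives $n\le2(2g-1)m$, which is false. So $Y$ differs from $X$ only in the order of the tori. For $r=2$ we are done.

\medskip\noindent\textbf{Fourth step: the order of the tori.}
Let $r\ge3$ and $q=H+1$, so that $q<\ell_i$ for all $i$. Consider the direction $(1,q)$. Divide each slit into $q$ equal \emph{strands} $0,\dots,q-1$. The length of a leaf is the number of rows it crosses, divided by $q$.

The cylinder $C_0$ shifts the strands by $H\equiv-1$ modulo $q$ and takes $q-1$ rows. In a torus of area $\ell$ and twist $t$, crossing one row is the rotation of $\ZZ/q\ell\ZZ$ by $\rho=1-qt$. We can prescribe $\rho$ modulo $\ell$, and we use three settings.
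\begin{itemize}
\item[$(0)$] $\rho\equiv0$ modulo $\ell$. Each strand returns to itself after $q$ rows. The leaves missing the slit have length $1$.
\item[$(+)$] $\rho=1$. Strand $x$ returns to $x+1$ after one row, except that strand $q-1$ returns to $0$ with an additional length $\ell-1$.
\item[$(-)$] $(q-1)\rho=-1$. Strand $x$ returns to $x-1$ after $q-1$ rows, except that strand $0$ returns to $q-1$ with an additional length $\ell-H$.
\end{itemize}
In the last case there are no earlier returns: $k\rho\equiv e$ with $0<k<q-1$ and $|e|<q$ would give $k+e(q-1)=0$. In the last two cases $\rho$ generates $\ZZ/q\ell\ZZ$, so all leaves meet the slit. The additional lengths follow because the return times add up to $q\ell$.

Take three tori, among them the one of area $\ell_1$. Apply a power of $T$ to $X$ and $Y$ that puts the middle one of the three, in the order of $X$, in setting $(-)$, the other two in setting $(+)$, and all remaining tori in setting $(0)$. The total shift is zero. So each strand closes up after one round, and its length is $r-1$ plus the additional lengths it collects.

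In the order $(+,-,+)$ one strand collects all three additional lengths. This gives a leaf of length $L\ge n-2R$, and all leaf lengths divide $(r-1)L$. In the orders $(+,+,-)$ and $(-,+,+)$ no strand collects all three. The strand collecting the one from the torus of area $\ell_1$ then has a length $L'$ with $n-2R\le L'<L$. By $(*)$, the three tori have the same middle one in $Y$ as in $X$.

These triples tell which tori lie on the same side of the torus of area $\ell_1$, and in which order. So they determine the order up to reversal, and $Y=\pm X$.
\end{proof}

\section{The alternating groups}\label{sec-alt}

\begin{cited}[Liebeck, Saxl \cite{LS}]\label{thmLS}
Let $G$ be a primitive permutation group of degree $N$ in which some non-trivial element moves fewer than $N/3$ points. Then $\Alt(b)^k\le G\le\Sym(b)\wr\Sym(k)$, in the product action on $k$-tuples of $j$-element subsets of $\{1,\dots,b\}$, for some $b$, $k$ and $1\le j\le b/2$.
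\end{cited}

For a prime $p$ with $\sqrt n<p\le n$ put $\tau_p=T^e$, where $e\equiv1$ modulo $p$ and $e\equiv0$ modulo $\mathrm{lcm}(1,\dots,n)/p$. Then $\tau_p\in\Gamma(2)$, and $\tau_p^p$ fixes all origamis with $n$ squares. An origami moved by $\tau_p$ has a horizontal leaf of length divisible by $p$. Hence $\tau_p$ and $\tau_{p'}$ have disjoint supports if $p\ne p'$ and $p+p'>n$. As $p$ is odd, $\tau_p$ moves $\{Y,-Y\}$ whenever it moves $Y$.

\begin{proposition}\label{prop-alt}
Let $O\in\HH_g(2g-2)$ be maximal, with $n$ squares, and let $\Omega_1$ be a part of $\Omega$. Let $H$ and $\ell_1,\dots,\ell_r>\sqrt n$ be as in Lemma~\ref{lem-twins}, with $H\le n^{0.615}$. Let $p_1,p_2,p_3>n/2$ be three further primes with $p_l+\ell_i>n$ for all $l$ and $i$. Suppose that each $\tau_{p_l}$ moves a point of $\Omega_1$, and that some point of $\Omega_1$ is moved by all $\tau_{\ell_i}$. Then $O$ is extremal and $N>n/2$.
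\end{proposition}

\begin{proof}
We have $N\ge\ell_1>n/2$. By maximality, the stabiliser $\Gs$ of $\Omega_1$ induces a primitive group $G$ on it. The elements $\tau_{\ell_1},\tau_{p_1},\tau_{p_2},\tau_{p_3}$ have disjoint supports, so one of them moves at most $N/4$ points. Thus Theorem~\ref{thmLS} applies. The number of origamis with $n$ squares in the stratum is polynomially bounded in $n$, so $k=O(\log n)$. All our elements $\tau_p$ therefore lie in $\Sym(b)^k$.

Two elements which act non-trivially in different coordinates move a common point. Hence all $\tau_{\ell_i}$ act only in one coordinate, in which $\tau_{p_1}$ is non-trivial as well. Let $\alpha,\alpha'\in\Sym(b)$ be the components of $\tau_{p_1}$ and $\tau_{\ell_1}$ there. Choose $x$ moved by $\alpha$, and $y$ moved by $\alpha'$ with $y\ne\alpha x$ and $\alpha'y\ne x$. If $j\ge2$, some $j$-set contains $x,y$ and avoids $\alpha x,\alpha'y$. It is moved by both elements, a contradiction. So $j=1$ and $b\ge\ell_1$.

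The $\tau_{\ell_i}$ commute and have distinct prime orders. So at least $W$ values of this coordinate, and hence at least $Wb^{k-1}$ points of $\Omega_1$, are moved by all of them. Lemma~\ref{lem-twins} gives $b^{k-1}=O(H\dv(H))$. Thus $k=1$ and $G\supseteq\Alt(\Omega_1)$.

Suppose now that there are three parts. The group $\Gamma(2)$ has index $2$ in the stabiliser of each part, so its commutator subgroup induces a subdirect product of the three alternating groups. If this is not the full product, its projection to some pair of factors is the graph of an isomorphism. This isomorphism is induced by a bijection of the two parts. The bijection is $\Gamma(2)$-equivariant, because $\Gamma(2)$ normalises the graph and $\Alt(N)$ has trivial centraliser in $\Sym(N)$.

So there are origamis $Y$ and $AY$ in different parts with $\pm\Gamma(Y)\cap\Gamma(2)=\pm\Gamma(AY)\cap\Gamma(2)$. The normaliser of this group contains $\pm\Gamma(Y)$ and $A$. By maximality it contains $\Gamma(2)$. Then $\Gamma(2)$ induces a regular group on the part of $Y$, which is absurd.
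\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{lem-connect} it suffices to treat a rigid necklace $X$. It is maximal by Proposition~\ref{prop-max}, and it is moved by all $\tau_{\ell_i}$. By Lemma~\ref{lem-primes} there are three prime necklaces whose largest primes $p_1,p_2,p_3$ are distinct and whose other primes are close to $n^{0.605}$. They lie in the orbit of $X$ and have the same character $\varepsilon$. Since $p_l>n-n^{0.61}$, Proposition~\ref{prop-alt} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-quot}]
Put $\Delta=\Gamma(O)\ker\rho$. If $\pm\Delta=\pm\Gamma(O)$, then $\ker\rho$ acts trivially on $\Omega$, and the image of $\rho$ has a composition factor $\Alt(N)$. So $\pm\Delta\supseteq\Gs(O)$, and $\Delta\cap\Gs(O)$ has index at most $2$ in $\Gs(O)$. Since $-I$ is a square in $\Gs(O)$, it lies in $\Delta$. Hence $\Delta\supseteq\Gs(O)$. Finally, no group $\SL(\ZZ/l\ZZ)$ has a composition factor $\Alt(N)$ with $N\ge7$.
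\end{proof}

\section{The origamis in $\HH_2(2)$}\label{sec-two}

\begin{cited}[Hubert, Leli\`evre \cite{HL1}; McMullen \cite{McM}]\label{thmHL}
The reduced origamis in $\HH_2(2)$ with $n\ge4$ squares form one orbit if $n$ is even and two orbits if $n$ is odd.
\end{cited}

Let $\ell$ be a prime with $1\le H=n-\ell\le n^{0.615}$. Then $H$ is prime to $n$. By Lemma~\ref{lem-twins} and the description of two-cylinder origamis in \cite{HL1}, an origami in $\HH_2(2)$ with $n$ squares and a horizontal leaf of length divisible by $\ell$ is a necklace $Y(w;t,t_0)$ with frame
\[v=(w,0),\quad u=(t_0,h),\quad x_1=(\ell,0),\quad y_1=(t,1),\qquad wh=H.\]
Here $t\in\ZZ/\ell\ZZ$ and $t_0\in\ZZ/w\ZZ$, and $T$ adds $(1,h)$ to $(t,t_0)$. If $t=0$, the vertical leaves through $C_0$ have length $(h+1)\,\mathrm{ord}(t_0)$, which divides $H+w$. The other vertical leaves then have length $1$.

We use two families $X(t,t_0)=Y(s;t,t_0)$. For $s=1$ we take a rigid necklace. For $s=2$ and odd $n$ we use Lemma~\ref{lem-primes} to choose $\ell$ with $H\equiv2$ modulo $4$ and $\gcd(\ell-2,n)=1$. In both cases the $X(t,t_0)$ form one $T$-orbit, and $X(t,0)$ has a single vertical leaf if $t\ne0$. For odd $n$, the character $\varepsilon$ of $X(1,0)$ is trivial if $s=1$, and has values $(-1,1)$ if $s=2$. By Theorem~\ref{thmHL}, these origamis represent all orbits.

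\begin{proof}[Proof of Theorem~\ref{thm2}]
We first prove maximality. Let $X=X(0,s-1)$ and $\Delta\supseteq\pm\Gamma(X)$.

Suppose that $\ell\nmid\nu_{(1,0)}(X)$. For $s=1$ we apply Lemma~\ref{lem-collapse}. For $s=2$ the matrix $T^2$ preserves the blocks of all $X(t,t_0)$, so $Y=X(1,0)\sim X(0,0)$. By (B1), $\nu_{(0,1)}(Y)$ divides $\gcd(n,H+2)=1$. Thus $\Delta_Y$ contains $\langle-I,T^2,T'\rangle=\Gs(Y)$.

Now suppose that $\ell\mid\nu_{(1,0)}(X)$. Then all members of the block $B$ of $X$ have the form $Y(w;t,t_0)$. We show that $B=\{X\}$.

\medskip\noindent\textbf{First step: members with $t=0$.}
The origami $X$ has a vertical leaf of length $P=H+s$. Identify it with $\ZZ/P\ZZ$ so that $\sigma_b$ adds $1$. The first return of $\sigma_a$ to this leaf adds $P/s$, and it makes one excursion, through $\ell-s$ squares fixed by $\sigma_b$. Let $\nu=\nu_{(0,1)}(X)$. Then $T'^{\nu}X$ has one horizontal leaf of length $\ell-s+\mathrm{ord}(P/s-\nu)$, and the others have length at most $P<\ell$. Since $T'^\nu X\in B$, this order is $s$. Hence $P$ divides $\nu$.

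If $Y(w;0,t_0)\in B$, then (B1) shows that $H+s$ divides $H+w$, so $w=s$. If $s=2$ and $t_0=0$, then $\nu$ would divide $P/2$. So $X$ is the only member of $B$ with $t=0$.

\medskip\noindent\textbf{Second step: members with $t\ne0$.}
Let $Y=Y(w;t,t_0)\in B$ with $t\ne0$. Choose $j\equiv-t$ modulo $\ell$ with $T^jX=X(j,0)$. By (B1), $\nu_{(0,1)}(T^jX)$ divides both $n$ and $w(h+1)$, hence $h+1$. By (B2),
\begin{equation}\label{eq-two}
n\le3m(h+1).
\end{equation}
Let $w^*$ be the largest value of $w$ in $B$. The blocks $T^jB$ with $0\le j<\ell$ are distinct, and counting their members gives $m\le\dv(H)w^*$. For $w=w^*$, inequality \eqref{eq-two} would give $n\le6\dv(H)H$, which is false. So the members with $w=w^*$ have $t=0$, and $w^*=s$ by the first step. Then $m\le2\dv(H)$, and \eqref{eq-two} fails for every $w$. Thus $B=\{X\}$, and $X$ is maximal.

Finally, choose four different primes $\ell$ for the given $s$. The corresponding origamis $X(1,0)$ have the same character $\varepsilon$, and they lie in one orbit by Theorem~\ref{thmHL}. Proposition~\ref{prop-alt} completes the proof.
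\end{proof}

\section{One zero strata}\label{sec-one}

Let $g\ge3$. We show that the orbits in Theorem~\ref{thm3} contain prime necklaces. The following theorem provides some necklace, and the rest of the section gains control over its arithmetic.

\begin{cited}[Eskin, Mirzakhani, Mohammadi \cite{EMM}]\label{thmEMM}
A closed $\mathrm{GL}_2^+(\RR)$-invariant subset of a stratum is a finite union of affine invariant submanifolds.
\end{cited}

A frame is \emph{integral} if its vectors lie in $\ZZ^2$ and span it. Every frame of a reduced origami is integral. Write $\cont$ for the greatest common divisor of the coordinates of a vector, of the vectors in a lattice, or of the coefficients of a tuple of polynomials. Put $c_i=\cont(\Lambda_i)$. The \emph{defect} of an integral frame is
\[D=\cont(v)\cdot\prod_{i=1}^r[\ZZ^2:\Lambda_i+\ZZ v]\cdot\prod_{1\le i<l\le r}\gcd(a_i,a_l).\]
Note that $c_1\cdots c_r$ divides $D$. If $D=1$, the orbit contains a standard necklace with pairwise coprime $a_i$. Let $M$ be the product of the primes up to $4g$. An integral frame is \emph{prepared} if $\cont(v)\,a_1\cdots a_r$ is prime to $M$. Then $D$ is prime to $M$. Moves with $M\mid k$ preserve this property.

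In the situation of Lemma~\ref{lem-move} put
\[\delta_i=\beta\wedge y_i,\qquad a_i(k)=a_i+k\delta_i,\qquad b_i=a_i-v\wedge y_i,\qquad R_{il}=a_i\delta_l-a_l\delta_i.\]
The three kinds of factors in the defect of $\Phi_k$ divide, respectively,
\begin{equation}\label{eq-factors}
\gcd(v\wedge\beta,\ v+k\beta),\qquad\gcd(b_i,\ a_i(k)),\qquad\gcd(R_{il},\ a_i(k)).
\end{equation}

For an integer vector $\xi=(\xi_0;\xi_1,\xi_1';\dots;\xi_r,\xi_r')$ put
\[u^\xi=u+\xi_0v,\qquad y_i^\xi=\xi_ix_i+\xi_i'y_i,\qquad\beta^\xi=u^\xi+\sum y_i^\xi.\]
If all $\gcd(\xi_i,\xi_i')=1$, we call $\xi$ \emph{admissible}. The \emph{move $(\xi,k)$} is then a change of basis with these vectors, followed by Lemma~\ref{lem-move}. For an integral frame we have, as polynomials in $\xi$,
\begin{equation}\label{eq-cont}
\cont(\beta^\xi)=1,\qquad\cont(a_i,\ \beta^\xi\wedge y_i^\xi)=c_i.
\end{equation}
The second equation holds because these coefficients generate $\ZZ^2\wedge\Lambda_i=c_i\ZZ$.

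\subsection{A necklace of small defect}
Let $\mathcal U$ be the open set of real frames with $a_0<a_i/100$ for all $i\ge1$.

\begin{lemma}\label{lem-flex}
Let $U\subseteq\mathcal U$ be open and non-empty, $K\ge1$, $\bar\xi$ admissible, and $P$ a non-zero polynomial in $\xi$. There are an admissible $\xi\equiv\bar\xi$ modulo $M$ with $P(\xi)\ne0$ and a non-empty open $U'\subseteq U$ on which the moves $(\xi,k)$, $0\le k\le K$, are defined and lead to frames in $\mathcal U$.
\end{lemma}

\begin{proof}
Start from a frame in $U$ with $v$ horizontal; this is no restriction, as moves commute with rotations. Choose positive bases $(z_i,y_i^0)$ of the $\Lambda_i$ with $z_i$ nearly in the direction of $v$ and $y_i^0\equiv y_i^{\bar\xi}$ modulo $M\Lambda_i$. Put $z_0=v$ and $y_0^0=u^{\bar\xi}$. For $j\in\ZZ^{r+1}$ the vectors $y_i^0+Mj_iz_i$ define an admissible $\xi(j)\equiv\bar\xi$. The possible $z_i$ include all primitive vectors of a congruence class in an open cone, and these are Zariski dense. So we can arrange that $P(\xi(j))$ is a non-zero polynomial in $j$.

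Perturb the frame within $U$ so that $z_i=(w_i,0)$ and $y_i^0=(t_i,h_i)$, with algebraically independent ratios $h_i/w_i$. By Kronecker's theorem there are real $\vartheta\to\infty$ and integer vectors $j$ with $t_i+Mj_iw_i-\vartheta h_i\to0$ for all $i$. Along this sequence all determinants among $u^\xi,y_1^\xi,\dots,y_r^\xi$ tend to zero, while $v\wedge y_i^\xi=w_0h_i$ is constant and lies in $(0,a_i)$. So eventually the moves are defined and hardly change the areas. Moreover $j/\vartheta$ tends to $(h_i/Mw_i)_i$, where the leading form of $P(\xi(j))$ does not vanish. Hence eventually $P(\xi(j))\ne0$. All conditions are open in the frame.
\end{proof}

\begin{lemma}\label{lem-gcd}
Let $\mu$ be the dimension of the space of polynomials of degree at most $2$ in given variables. Let $S$ be a set of $K\ge\mu$ integer points such that no non-zero polynomial in this space vanishes at $\mu$ of them. Then, for all integers $a\ne0$ and all non-zero tuples $P$ of integer polynomials of degree at most $2$,
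\[\prod_{\xi\in S}\gcd(a,P(\xi))\ll_S\cont(P)^K|a|^\mu.\]
\end{lemma}

\begin{proof}
Let $\delta\ne0$ be the product of the determinants of the evaluation maps at the $\mu$-subsets of $S$. By Cramer's rule, a prime power dividing $P(\xi)$ at $\mu$ points divides $\delta\,\cont(P)$. For each prime $p$, bound the $p$-parts of the $\mu-1$ worst factors by that of $a$, and the others by that of $\delta\,\cont(P)$.
\end{proof}

\begin{cited}[Janssen \cite{Ja}; see {\cite[Th\'eor\`eme 3]{Be}}]\label{thmJa}
Consider a basis of the symplectic lattice $\ZZ^{2g}$ with intersection numbers in $\{0,\pm1\}$ whose intersection graph is a tree containing $E_6$. The transvections along the basis vectors generate the stabiliser in $\mathrm{Sp}_{2g}(\ZZ)$ of the quadratic form modulo $2$ which is $1$ on the basis.
\end{cited}

\begin{proposition}\label{prop-small}
There are a constant $C$ and a finite union $Z$ of proper affine invariant submanifolds with the following property. The orbit of every origami outside $Z$ which satisfies i) or ii) of Theorem~\ref{thm3}, with $n$ large, contains an origami with a prepared frame in $\mathcal U$ such that $D\le n^{1/(400r)}$ and $a_0,\dots,a_r\ge n/C$.
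\end{proposition}

\begin{proof}
Regard frames as homomorphisms $\ZZ^{2g}\to\RR^2$. Changes of basis and moves act by precomposition with symplectic matrices, and these matrices generate the same group $\mathcal G$ as the transvections along $v,\beta,x_i,y_i$. In the intersection graph of this basis, $\beta$ is joined to $v$ and to each $x_i$, and $x_i$ is joined to $y_i$. By Theorem~\ref{thmJa}, $\mathcal G$ is the stabiliser of $\fq$. So it maps onto the product of $\mathrm O(\fq)$ and the groups $\mathrm{Sp}_{2g}(\mathbb F_p)$ for odd $p\mid M$.

Fix a large $K$. We build a finite tree of moves by applying Lemma~\ref{lem-flex} repeatedly, each time shrinking the open set $U$ of initial frames.
\begin{itemize}
\item[(0)] Each element of $\mathcal G$ modulo $M$ is realised, up to a final change of basis, by a sequence of moves.
\item[(1)] At the end of each such sequence attach the moves $(\xi,k)$ with $\xi\in S$ and $k\in\{M,2M,\dots,KM\}$, where $S$ consists of $K$ admissible points as in Lemma~\ref{lem-gcd}. These points are chosen one at a time, each outside a hypersurface.
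\item[(2)] At each resulting frame do the same once more. Shrink $U$ so that the numbers $R_{il}$, which are non-zero polynomials in the frame, do not vanish.
\end{itemize}
We may take $U$ to be the $\mathrm{GL}_2^+(\RR)$-saturation of a small ball. For initial frames of area $n$, all areas in the tree are then at least $n/C$, and all determinants that occur are $O(n)$. The necklaces with frames in $U$ form a non-empty open invariant set. Let $Z$ be its complement in $\HH_g^{\rm odd}(2g-2)$. By Theorem~\ref{thmEMM} it has the required form.

Let $O$ be as in the statement. Within its orbit we may assume that the signs of $(\sigma_a,\sigma_b)$ are $(1,(-1)^{n-1})$. It has an integral frame $\Phi\in U$. Modulo a prime $p$, this is a pair of independent linear forms with symplectic product $n$. For odd $p$, Witt's theorem carries it to the pair given by $v=x_i=(1,0)$, $y_i=(0,1)$ and $u=(0,n-r)$.

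For $p=2$, note that the two forms are dual, up to sign, to the sums of the vertical and of the horizontal leaves. Their values under $\fq$ are therefore the numbers of cycles of $\sigma_b$ and $\sigma_a$ modulo $2$. These agree with the values for a prime necklace with $n$ squares. So Witt's theorem for $\mathrm O(\fq)$ carries $\Phi$ modulo $2$ to the frame of that necklace. Thus some branch of stage (0) ends in a prepared frame.

Call a quantity \emph{small} if it is $\ll_K n^{O(1/K)}$, where the constant in the exponent depends only on $g$. By Lemma~\ref{lem-gcd}, given boundedly many pairs $(a,P)$ with $0<|a|=O(n^2)$ and small $\cont(P)$, one point of $S$ makes all $\gcd(a,P(\xi))$ small. The same holds for polynomials in $k/M\in\{1,\dots,K\}$.

In stage (1), use \eqref{eq-cont} to choose $\xi$ with all $\gcd(a_i,\beta^\xi)$ small, and change the basis accordingly. Since $\cont(x_i)$ divides $a_i$, the polynomial $x_i+k\beta$ has small content. Choose $k$ with all $\gcd(a_i,x_i+k\beta)$ small. The content of the new $i$-th lattice divides $y_i$, hence $a_i$, and it divides $x_i+k\beta$. So the new $c_i$ are small.

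In stage (2), use \eqref{eq-cont} to choose $\xi$ such that $\gcd(a_0,\beta^\xi)$ and all $\gcd(a_i,\beta^\xi\wedge y_i^\xi)$ are small. Then $v+k\beta$ and all $a_i(k)$ have small content as polynomials in $k$. Choose $k$ such that all numbers in \eqref{eq-factors} are small. The resulting defect is small, and it suffices to take $K$ large in terms of $g$.
\end{proof}

\subsection{Removing the defect}
A small defect allows us to twist the tori almost independently. This makes moves with very large $k$ available.

\begin{lemma}\label{lem-remove}
Fix $C$. Suppose that an origami with $n$ squares has a prepared frame with $D\le n^{1/400}$ and $a_0,\dots,a_r\ge n/C$. Then its orbit contains an origami with a prepared frame whose areas are $a_i+O(n^{0.7})$, whose lattices have content $1$, and whose defect divides $(c_1\cdots c_r)^r$.
\end{lemma}

\begin{proof}
Applying a matrix and changing the basis, we assume that $v=(s,0)$, $u=(t_0,h_0)$, $x_i=(w_i,0)$ and $y_i=(t_i,h_i)$. Then $s$, $h_i$ and $\gcd(w_i,w_l)$ divide $D$, for distinct $i,l\ge1$.

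\medskip\noindent\textbf{First step: the primes dividing $D$.}
Let $p\mid D$, so that $p>4g$. By \eqref{eq-cont} the following polynomials in $(\xi,k)$ are non-zero modulo $p$: the $(a_i+k\beta^\xi\wedge y_i^\xi)/c_i$, a coordinate of $k\beta^\xi$, the same coordinate of $v+k\beta^\xi$, and the $\xi_i'$. Their product has degree at most $4g$. By the Chinese remainder theorem we can fix integers $(\xi,\bar k)$ at which none of them vanishes modulo any $p\mid D$.

\medskip\noindent\textbf{Second step: nearly parallel vectors.}
We construct vectors $\tilde u=(X_0,h_0)$ and $\tilde y_i=(X_i,h_ie_i)$, congruent to $u^\xi$ and $y_i^\xi$ modulo $D^4$. Choose $X_0\in[n^{0.1},2n^{0.1}]$ and $X_i\in[1,D^4]$ in the required classes. By Lemma~\ref{lem-sieve} there are at least $n^{0.04}$ integers $e_i\equiv\xi_i'$ modulo $D^4$ which are prime to $w_iX_i$ and satisfy
\[|h_ie_i-h_0X_i/X_0|\le n^{0.1}.\]
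Form $\beta,\delta_i,b_i,R_{il}$ with $\tilde u$ and the $\tilde y_i$. Each $R_{il}$ is an affine function of $(e_1,\dots,e_r)$ in which the coefficient of $e_l$ is positive. So we can make all $R_{il}$ non-zero. All determinants among $\tilde u,\tilde y_1,\dots,\tilde y_r$ are $O(n^{0.2})$, and $n^{0.89}\le v\wedge\tilde y_i\le n^{0.92}$.

We have $X_i-e_it_i\equiv D^4z_i$ modulo $w_i$ for some integers $z_i$. The congruences
\[j'\equiv(D^2/h_i)\,z_ie_i^{-1}\pmod{w_i}\qquad(1\le i\le r)\]
are compatible, since $D$ divides $D^2/h_i$ and $\gcd(w_i,w_l)$ divides $D$. For $j=D^2j'$ we get $X_i\equiv e_i(t_i+jh_i)$ modulo $w_i$, that is, $\tilde y_i\in T^j\Lambda_i$. This vector is primitive in $T^j\Lambda_i$, because $\gcd(X_i,e_i)=1$. Also $\tilde u\in T^ju+\ZZ v$. So, after applying $T^j$ and changing the basis, the frame contains $\tilde u$ and the $\tilde y_i$. Lemma~\ref{lem-move} applies for $0\le k\le n^{1/2}$, and it changes the areas by $O(n^{0.7})$.

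\medskip\noindent\textbf{Third step: the other primes.}
Take $k\equiv0$ modulo $M$ and $k\equiv\bar k$ modulo $D$. Then $\Phi_k$ is prepared. By \eqref{eq-factors}, a prime $p\nmid DM$ can divide its defect only if it divides the non-zero integer $(v\wedge\beta)\prod b_i\prod R_{il}$, which is polynomially bounded in $n$.

Each factor of the defect is a greatest common divisor of polynomials of degree at most one in $k$; for $[\ZZ^2:\Lambda_i+\ZZ v]$ these are the determinants among $x_i+k\beta$, $\tilde y_i$ and $v+k\beta$. At $k=0$ the factor is prime to $p$. So it forbids at most one class modulo $p$, and never the class $0$. By Lemma~\ref{lem-sieve} we can choose $k\le n^{1/2}$ such that all prime factors of the new defect divide $D$.

Let $p\mid D$. By the first step, $v+k\beta\not\equiv0$ modulo $p$, and $a_i(k)$ has the same $p$-part as $c_i$. Hence the new defect divides $(c_1\cdots c_r)^r$. If $p\nmid c_i$, then $p\nmid a_i(k)$. If $p\mid c_i$, then $x_i+k\beta\equiv k\beta\not\equiv0$ modulo $p$. In both cases $p$ does not divide the content of the new $i$-th lattice. No other prime does, since this content divides the new defect.
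\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $Z_g$ be the union of the set $Z$ from Proposition~\ref{prop-small} and the finitely many closed orbits of origamis with too few squares for our arguments. Let $O\notin Z_g$ satisfy i) or ii).

Apply Lemma~\ref{lem-remove} twice to the frame from Proposition~\ref{prop-small}. After the first application the defect is at most $n^{1/400}$ and all $c_i$ equal $1$. After the second the defect is $1$. So the orbit of $O$ is $[H;a_1,\dots,a_r]$, where the $a_i\gg n$ are pairwise coprime and prime to $M$, and $H<\min a_i/99$.

By Lemma~\ref{lem-primes} i) and Lemma~\ref{lem-exchange} with $\mu=r$, we may replace each $a_i$ in turn by a prime in $(a_i-n^\theta,a_i]$ which is congruent to $a_i$ modulo $r$ and divides none of the other areas. The result is a prime necklace in the orbit of $O$. By Theorem~\ref{thm1}, $O$ is extremal.
\end{proof}

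\end{document}
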